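\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\XX{\mathbb{X}}
\def\BB{L^{\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[A maximum principle for the discretised Poisson equation]{On a maximum principle for the discretised Poisson equation of a Metropolis--Hastings chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson equation, Metropolis--Hastings algorithm, control variates, asymptotic variance, maximum principle}
\subjclass[2020]{60J10, 60J22}

\begin{document}

\begin{abstract}
Mijatovi\'c and Vogrinc constructed control variates for a geometrically ergodic Metropolis--Hastings chain by solving the Poisson equations of finite-state approximations, and proved that the resulting asymptotic variances tend to zero. This paper gives a short proof of their theorem under the original assumptions. The finite-state solutions are bounded by evaluating their equation at a single maximum point, and the theorem then follows by dominated convergence. No ergodicity estimate for the approximating chains, no analysis of their stationary laws and no spectral theory is required. Their bound on the rate of convergence is also recovered.
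\end{abstract}

\maketitle

\section{Introduction}

Let $(\Phi_k)_{k\in\NN}$ be a Markov chain with transition kernel $P$ and invariant law $\pi$. The fluctuations of the ergodic average $S_k(F)=\frac1k\sum_{i=1}^kF(\Phi_i)$ are governed by the \emph{Poisson equation}
\begin{equation}\label{PE}
\hat F-P\hat F=F-\pi(F).\tag{PE($P$,$F$)}
\end{equation}
In particular, a square integrable solution $\hat F$ yields the Central Limit Theorem
\begin{equation}\label{CLT}
\sqrt k\,\big(S_k(F)-\pi(F)\big)\overset{d}{\longrightarrow}N(0,\sigma_F^2)\qquad\text{as $k\to\infty$},\tag{CLT}
\end{equation}
and determines the \emph{asymptotic variance} $\sigma_F^2$ (see~\cite[Sec.~17.4]{MT09}). Replacing $F$ by $F+PG-G$ leaves the mean unchanged, and the choice $G=\hat F$ removes the variance altogether. Approximate solutions of~\ref{PE} are therefore a natural source of control variates, see e.g.~\cite{HG02,DK12} and, for Metropolis--Hastings samplers, \cite{ADT23,LTD26}. Mijatovi\'c and Vogrinc~\cite{MV18} proposed the following construction.

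\medskip
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}\textbf{Scheme} (Mijatovi\'c--Vogrinc)\end{center}
\textbf{Input:} $P$, $F$, a partition $J_0,\dots,J_m$ of the state space and points $a_j\in J_j$.
\begin{enumerate}[(I)]
\item Form the stochastic matrix $p(a_i,a_j):=P(a_i,J_j)$ on $X=\{a_0,\dots,a_m\}$.
\item Solve the Poisson equation for $p$ and the restriction of $F$ to $X$. Call the solution $\hat f$.
\item Extend $\hat f$ to the step function $\tilde F:=\sum_{j=0}^m\hat f(a_j)1_{J_j}$.
\end{enumerate}
\textbf{Output:} the approximate solution $\tilde F$ of~\ref{PE}.
\end{minipage}}
\end{center}
\medskip

The main theorem of~\cite{MV18} (Theorem~\ref{main} below) says that, for a Metropolis--Hastings chain, the asymptotic variance of $F+P\tilde F-\tilde F$ tends to zero as the partition is refined. Its proof in~\cite{MV18} has three substantial components:
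\begin{enumerate}[(a)]
\item geometric ergodicity of the finite chains, uniformly in the partition, deduced from the computable bounds of~\cite{MT94,Bax05} after verifying uniform drift, minorisation and aperiodicity conditions;
\item convergence of the stationary means of the finite chains to $\pi(F)$, obtained from~(a), a second family of finite chains and a perturbation argument;
\item the spectral representation of the variance~\cite{KV86} and the spectral gap~\cite{RR97}.
\end{enumerate}
We are not aware of a different proof. The aim of this paper is to prove the theorem without any of these components. A maximum principle replaces~(a) and the Cauchy--Schwarz inequality replaces~(c). Component~(b) is not needed, because asymptotic variances do not see additive constants. The only results on Markov chains that we quote are the existence of $\hat F$ and the CLT for the original chain, which also underlie the formulation of the theorem in~\cite{MV18}.

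Bounds on solutions of Poisson's equation in terms of a drift function go back to Glynn and Meyn~\cite{GM96}. Explicit versions are due to Herv\'e and Ledoux~\cite{HL25} and to Glynn, Lin and Liu~\cite{GLL25}, who construct a particular solution and estimate it. These results, or the Harris theorem of Hairer and Mattingly~\cite{HM11}, could take the place of~\cite{Bax05} in~(a), so the estimate in Proposition~\ref{bound} below is not new in itself. What we add is a direct proof, which exploits the fact that a step function attains its maximum. Penalising a function by a barrier and looking at a maximum point is a classical device from elliptic equations. Combining one step of the drift with a minorisation on a large sublevel set is in the spirit of~\cite{HM11}, and centring the solution with respect to the minorising measure is familiar from the regenerative representation (see~\cite{GLL25}). The continuity argument in Section~\ref{sec:finish} is taken from~\cite{MV18}.

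Section~\ref{sec:setting} sets out the assumptions and the theorem, and Section~\ref{sec:proof} contains the complete proof. Section~\ref{sec:rate} is a supplement in which the rate of convergence of~\cite{MV18} is read off from the same estimates. Statements in~\cite{MV18} are numbered as in its arXiv version.

\section{Assumptions and the main result}\label{sec:setting}

Let $\pi$ be a probability density on $\RR^d$, identified with the measure it defines, and let $q(x,\cdot)$ be a probability density for each $x\in\RR^d$. The \emph{Metropolis--Hastings chain} $\Phi$ with target $\pi$ and proposal $q$ has the kernel $P$ given by
\begin{equation}\label{kernel}
\begin{gathered}
PG(x)-G(x)=\int_{\RR^d}\big(G(y)-G(x)\big)\tau(x,y)\,dy,\\
\text{where}\quad\tau(x,y):=\min\Big\{q(x,y),\frac{\pi(y)q(y,x)}{\pi(x)}\Big\}.
\end{gathered}
\end{equation}
This kernel is reversible with respect to $\pi$. The assumptions are those of~\cite{MV18}.
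\begin{enumerate}
\item[A1:] There are a continuous $V\colon\RR^d\to[1,\infty)$ with bounded sublevel sets and $\pi(V^2)<\infty$, constants $\lambda_V\in(0,1)$ and $\kappa_V>0$, and a compact set $C_V$, such that $PV\le\lambda_VV+\kappa_V1_{C_V}$ on $\RR^d$.
\item[A2:] $\pi$ is continuous and strictly positive.
\item[A3:] $q$ is continuous, strictly positive and bounded on $\RR^d\times\RR^d$.
\end{enumerate}
By A2 and A3, the function $\tau$ is continuous and strictly positive. Let $\BB_V$ be the space of measurable functions $G$ with $\|G\|_V:=\sup_x|G(x)|/V(x)<\infty$, and write $\|G\|_2:=\pi(G^2)^{1/2}$. By A1 we have $\BB_V\subset L^2(\pi)$ and $\|PG\|_V\le(\lambda_V+\kappa_V)\|G\|_V$.

\begin{rema}\label{facts}
Since $P(x,dy)\ge\tau(x,y)dy$, the chain $\Phi$ is irreducible and aperiodic, and compact sets are small. By A1 it is positive Harris recurrent. Two standard facts therefore apply (cf.~\cite[Rem.~2.1]{MV18}).
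\begin{enumerate}[(i)]
\item For every $F\in\BB_V$, equation~\ref{PE} has a solution $\hat F\in\BB_V$. This is~\cite[Thm~2.3]{GM96} with the Lyapunov function $V/(1-\lambda_V)$.
\item If $H,D\in\BB_V$ and $D-PD=H-\pi(H)$, then~\eqref{CLT} holds for $H$ with $\sigma_H^2=\pi\big(D^2-(PD)^2\big)$. See~\cite[Thm~17.4.4]{MT09} or~\cite[Sec.~21.2]{DMPS18}.
\end{enumerate}
\end{rema}

\begin{defin}[\cite{MV18}]\label{allot}
An \emph{allotment} $\XX$ consists of a partition of $\RR^d$ into measurable sets $J_0,\dots,J_m$ of positive Lebesgue measure, with $J_1,\dots,J_m$ bounded, and of \emph{representatives} $a_j\in J_j$. Its \emph{radius} and \emph{mesh} with respect to $V$ are
\begin{align*}
\mathrm{rad}(\XX,V)&:=\inf_{y\in J_0}V(y),\\
\delta(\XX,V)&:=\max\Big\{\max_{1\le j\le m}\sup_{y\in J_j}|y-a_j|,\ \max_{0\le j\le m}\sup_{y\in J_j}\Big(\frac{V(a_j)}{V(y)}-1\Big)\Big\}.
\end{align*}
A sequence $(\XX_n)_{n\in\NN}$ is \emph{exhaustive} if $\mathrm{rad}(\XX_n,V)\to\infty$ and $\delta(\XX_n,V)\to0$.
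\end{defin}

\begin{thm}[{\cite[Thm~2.6]{MV18}}]\label{main}
Assume A1--A3, let $F\in\BB_V$ be continuous $\pi$-a.e.\ and let $(\XX_n)_{n\in\NN}$ be an exhaustive sequence of allotments. Denote by $\tilde F_n$ the output of the Scheme for $P$, $F$ and $\XX_n$, and by $\sigma_n^2$ the asymptotic variance of $F+P\tilde F_n-\tilde F_n$. Then $\lim_{n\to\infty}\sigma_n^2=0$.
\end{thm}

\begin{rema}
The matrix in step~(I) has positive entries because $\tau>0$. Hence step~(II) has a solution, unique up to an additive constant, and this constant does not affect $P\tilde F-\tilde F$. The sum in step~(III) starts at $j=0$, as it does in the proofs in~\cite{MV18}. The sum from $j=1$ displayed in the introduction of~\cite{MV18} corresponds to the choice $\hat f(a_0)=0$.
\end{rema}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Overview of the proof}

Let $X_n$ be the set of representatives of $\XX_n$, let $a^n(x)\in X_n$ be the representative of the cell containing $x$ and put $\delta_n:=\delta(\XX_n,V)$. A fixed point $x$ lies outside the unbounded cell $J_0^n$ as soon as $\mathrm{rad}(\XX_n,V)>V(x)$. Thus Definition~\ref{allot} gives
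\begin{equation}\label{an}
\lim_{n\to\infty}a^n(x)=x\quad\text{and}\quad V(a^n(x))\le(1+\delta_n)V(x)\qquad\text{for all $x\in\RR^d$.}
\end{equation}
Since $\tilde F_n$ is constant on cells, $P\tilde F_n$ agrees on $X_n$ with $p\hat f$, in the notation of the Scheme. Step~(II) therefore says that, for some constant $c_n$,
\begin{equation}\label{residual}
R_n:=F+P\tilde F_n-\tilde F_n-c_n\qquad\text{vanishes on $X_n$.}
\end{equation}
The constant $c_n$ is the stationary mean of $F$ for the finite chain, but we shall not use this. We fix the free additive constant in $\tilde F_n$ by requiring
\begin{equation}\label{centre}
\int_Q\tilde F_n(y)\,dy=0,\qquad\text{where $Q:=[0,1]^d$.}
\end{equation}

Section~\ref{sec:var} bounds $\sigma_n^2$ by $2\|\hat F-\tilde F_n\|_2\|R_n\|_2$. Section~\ref{sec:max} shows that the first norm stays bounded, and Section~\ref{sec:finish} that the second tends to zero.

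\subsection{Bounding the asymptotic variance}\label{sec:var}

\begin{prop}\label{var}
For any $G\in\BB_V$ and $c\in\RR$, the function $H:=F+PG-G$ satisfies $\sigma_H^2\le2\,\|\hat F-G\|_2\,\|H-c\|_2$.
\end{prop}

\begin{proof}
Since $\pi(H)=\pi(F)$, the function $D:=\hat F-G$ solves $D-PD=H-\pi(H)$. By Remark~\ref{facts}(ii) and the Cauchy--Schwarz inequality,
\[
\sigma_H^2=\pi\big((D+PD)(D-PD)\big)\le\|D+PD\|_2\,\|H-\pi(H)\|_2 .
\]
Finally, $\|PD\|_2\le\|D\|_2$ by Jensen's inequality, and $\|H-\pi(H)\|_2\le\|H-c\|_2$.
\end{proof}

\subsection{A maximum principle}\label{sec:max}

\begin{prop}\label{bound}
The sequences $(c_n)_{n\in\NN}$ and $(\|\tilde F_n\|_V)_{n\in\NN}$ are bounded.
\end{prop}

\begin{proof}
Fix $\lambda\in(\lambda_V,1)$ and set $A:=(1+\|F\|_V)/(1-\lambda)$ and $K:=2A\kappa_V$. Each $\tilde F_n$ is bounded, so we may discard finitely many $n$ and assume that $\delta_n\le1$ and $(1+\delta_n)\lambda_V\le\lambda$. By~\eqref{an} and A1, the function $V_n:=V\circ a^n$ then satisfies
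\[
V_n\le2V\qquad\text{and}\qquad PV_n\le\lambda V+2\kappa_V .
\]

The function $\tilde F_n-AV_n$ is constant on each of finitely many cells, so it attains its maximum $M$ at some $b\in X_n$. Thus $G:=M+AV_n-\tilde F_n$ is non-negative and $G(b)=0$. Using~\eqref{residual}, the equality $V_n(b)=V(b)$ and the choice of $A$, we get
\[
PG(b)=PG(b)-G(b)=A\big(PV_n(b)-V(b)\big)+F(b)-c_n\le K-V(b)-c_n,
\]
that is,
\begin{equation}\label{key}
V(b)+PG(b)\le K-c_n .
\end{equation}

Both terms on the left are non-negative, so $c_n\le K$. The same argument applies to $(-F,-\tilde F_n,-c_n)$, with the same $A$ and $K$. Hence $|c_n|\le K$, and~\eqref{key} yields $V(b)\le2K$ and $PG(b)\le2K$.

Let $\epsilon>0$ be the minimum of $\tau$ on the compact set $\{V\le2K\}\times Q$, which does not depend on $n$. Since $G\ge0$, the normalisation~\eqref{centre} gives
\[
2K\ge PG(b)\ge\epsilon\int_QG(y)\,dy=\epsilon\Big(M+A\int_QV_n(y)\,dy\Big)\ge\epsilon M .
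\]
Therefore $\tilde F_n\le M+AV_n\le2(K/\epsilon+A)V$. Changing signs once more, we obtain the same bound for $-\tilde F_n$.
\end{proof}

\subsection{Convergence of the residuals}\label{sec:finish}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By Proposition~\ref{bound} and the boundedness of $P$ on $\BB_V$, there is a constant $\xi$ such that
\begin{equation}\label{dom}
|\tilde F_n|\le\xi V\quad\text{and}\quad|R_n|\le\xi V\qquad\text{for all $n\in\NN$.}
\end{equation}
Fix $x\in\RR^d$. As $R_n(a^n(x))=0$ and $\tilde F_n(a^n(x))=\tilde F_n(x)$, formula~\eqref{kernel} applied at $x$ and at $a^n(x)$ gives
\[
R_n(x)=F(x)-F(a^n(x))+\int_{\RR^d}\big(\tilde F_n(y)-\tilde F_n(x)\big)\big(\tau(x,y)-\tau(a^n(x),y)\big)\,dy .
\]
Consequently,
\begin{equation}\label{point}
|R_n(x)|\le|F(x)-F(a^n(x))|+\xi\,\omega_n(x),
\end{equation}
where
\begin{equation}\label{omega}
\omega_n(x):=\int_{\RR^d}\big(V(x)+V(y)\big)\,\big|\tau(x,y)-\tau(a^n(x),y)\big|\,dy .
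\end{equation}
The integrand in~\eqref{omega} tends to zero pointwise, because $\tau$ is continuous and $a^n(x)\to x$. Moreover $\tau(z,y)\le\pi(y)\sup q/\pi(z)$, and $\pi(a^n(x))\to\pi(x)>0$. So the integrand is at most a constant, independent of $n$ and $y$, times the integrable function $y\mapsto(V(x)+V(y))\pi(y)$. By dominated convergence, $\omega_n(x)\to0$.

It follows from~\eqref{point} that $R_n(x)\to0$ at every continuity point of $F$, and hence $\pi$-a.e. Since $R_n^2\le\xi^2V^2$ and $\pi(V^2)<\infty$, dominated convergence gives $\|R_n\|_2\to0$. Proposition~\ref{var} with $G=\tilde F_n$ and $c=c_n$ now yields
\[
\sigma_n^2\le2\big(\|\hat F\|_2+\xi\|V\|_2\big)\,\|R_n\|_2\longrightarrow0.\qedhere
\]
\end{proof}

\begin{rema}
Integrating the definition of $R_n$ gives $\pi(R_n)=\pi(F)-c_n$. The limit $c_n\to\pi(F)$, which is established separately in~\cite[Prop.~3.7]{MV18} as a step towards the theorem, is thus a by-product of the proof.
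\end{rema}

\section{The rate of convergence}\label{sec:rate}

The estimates above also give the second theorem of~\cite{MV18}. Here, and only here, we use the spectral gap. The chain $\Phi$ is reversible and, by~\cite[Thm~15.0.1]{MT09}, geometrically ergodic. By~\cite{RR97} there is therefore $\rho<1$ such that
\begin{equation}\label{gap}
\|PD\|_2\le\rho\|D\|_2\qquad\text{for all $D\in L^2(\pi)$ with $\pi(D)=0$.}
\end{equation}

\begin{thm}[{\cite[Thm~4.1]{MV18}}]\label{rate}
In the setting of Theorem~\ref{main}, and with $\omega_n$ as in~\eqref{omega}, suppose that
\[
E_n:=\int_{\RR^d\setminus J_0^n}\Big(|F(x)-F(a^n(x))|^2+\omega_n(x)^2\Big)\pi(x)\,dx=O(\delta_n^2)\qquad\text{as $n\to\infty$.}
\]
Then there is a constant $C_0$ such that $\sigma_n^2\le C_0\max\{\pi(V^21_{J_0^n}),\delta_n^2\}$ for all $n\in\NN$.
\end{thm}

\begin{proof}
The function $D_n:=\hat F-\tilde F_n-\pi(\hat F-\tilde F_n)$ is centred and solves $D_n-PD_n=R_n-\pi(R_n)$. Hence $(1-\rho)\|D_n\|_2\le\|R_n\|_2$ by~\eqref{gap}, and $\sigma_n^2\le\|D_n\|_2^2$ by Remark~\ref{facts}(ii). Using~\eqref{dom} on $J_0^n$ and~\eqref{point} on its complement, we find
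\[
(1-\rho)^2\sigma_n^2\le\pi(R_n^2)\le\xi^2\,\pi(V^21_{J_0^n})+(1+\xi^2)E_n .
\]
This proves the bound for all large $n$. The remaining finitely many $n$ are covered by increasing $C_0$, since $\pi(J_0^n)>0$.
\end{proof}

\end{document}
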